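# Hida families through Hilbert modular forms of weight one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\neq\mathbb Q$ be totally real and let $f$ be a $p$-stabilised Hilbert cusp form of parallel weight one, not necessarily regular at $p$. Assuming the algebraic independence of $p$-adic logarithms, and outside some explicit cases, we determine the tangent cone of the eigenvariety at $f$ and count its branches. An irregular form lies on exactly one nearly ordinary Hida family without complex multiplication. For exotic forms we also compute the degree of the weight map and the number of families of parallel weight. The proof uses Galois deformations and a degeneration of the $p$-adic regulators.

## 1. Introduction

A Hilbert cusp form of parallel weight one has a totally odd Artin representation attached to it [RT], and its ordinary $p$-stabilisations belong to Hida families [Wi]. In weight at least two such a family is unique, but in weight one it need not be [DG]. Betina [Be] asked how many families pass through a given weight one form, and obtained an answer for certain $p$-regular theta series. We treat this question without regularity, for every projective image and for primes of any degree.

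Fix a prime $p$, put $k=\overline{\mathbb Q}_p$, and fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $k$. Let $F$ be totally real of degree $n\ge2$, with Galois closure $\tilde F$. For $\mathfrak p\mid p$, let $\Sigma_{\mathfrak p}$ be the set of embeddings of $F$ inducing $\mathfrak p$. Its cardinality $d_{\mathfrak p}=[F_{\mathfrak p}:\mathbb Q_p]$ is the *degree* of $\mathfrak p$.

Let $f$ be a finite slope $p$-stabilisation of a cuspidal newform of parallel weight one and tame level $\mathfrak n$, with Galois representation $\rho$. On a decomposition group $G_{\mathfrak p}$ we have $\rho=\psi'_{\mathfrak p}\oplus\psi''_{\mathfrak p}$, where $\psi''_{\mathfrak p}$ is unramified and sends Frobenius to the $U_{\mathfrak p}$-eigenvalue. Call $\mathfrak p$ *irregular* if $\psi'_{\mathfrak p}=\psi''_{\mathfrak p}$. Let $I$ be the set of irregular primes, and put $r=|I|$.

We call $\rho$ *exotic* if its projective image is $A_4$, $S_4$ or $A_5$. Let $\gamma\in\{0,1,2\}$ be the number of CM quadratic extensions of $F$ from which $\rho$ is induced and in which every $\mathfrak p\mid p$ splits.

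The form $f$ defines a point $x$ of the cuspidal eigenvariety $\mathcal E$ of tame level $\mathfrak n$. Let $(\mathcal T,\mathfrak m)$ be its completed local ring over $k$, and let $\Lambda$ be that of weight space. A *branch* is an irreducible component of $\operatorname{Spec}\mathcal T$, that is, a germ of a nearly ordinary Hida family. We use two hypotheses.

* **(S)** If $p$-adic logarithms of algebraic numbers, normalised by $\log_pp=0$, are linearly independent over $\mathbb Q$, then they are algebraically independent.
* **(Irr)** The restriction of $\rho$ to $G_{\tilde F}$ is irreducible.

Hypothesis (Irr) fails only if $\rho$ is induced from a quadratic extension contained in $\tilde F$. In particular it holds if $F/\mathbb Q$ is Galois, and for every form without real multiplication.

Each embedding of $F$ gives a conjugate of $\operatorname{ad}^0\rho|_{G_{\tilde F}}$. Two embeddings are *related* if their conjugates share an irreducible constituent of the greatest dimension that occurs. This is what happens for base change forms. An irregular prime $\mathfrak p$ is *symmetric* if $d_{\mathfrak p}\geq2$ and the elements of $\Sigma_{\mathfrak p}$ are pairwise related. We call $f$ *exceptional* in two cases:

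* (a) some irregular prime is symmetric, no irregular prime has degree one, and, if $\rho$ is exotic, no prime above $p$ is regular;
* (b) $n=r=2$, the projective image is $(\mathbb Z/2)^2$, and $\rho$ is induced from a totally real quadratic extension.

**Theorem 1.1.** *Assume (S) and (Irr), and suppose that $f$ is not exceptional.*

1. *If $r\ge1$, then $\mathcal E$ has exactly $1+2^r\gamma$ branches at $x$. Exactly one of them does not have complex multiplication.*
2. *The ring $\operatorname{gr}_{\mathfrak m}\mathcal T$ is reduced and Cohen–Macaulay, with Hilbert series*
$$(1-t)^{-n-1}\prod_{\mathfrak p\in I}\bigl(1+(2d_{\mathfrak p}+1)t\bigr).$$
*The ring $\mathcal T$ is a power series ring modulo the $2\times2$ minors of $r$ matrices, of sizes $2\times(2d_{\mathfrak p}+2)$. It is regular if and only if $r=0$.*

**Theorem 1.2.** *Assume (S) and let $\rho$ be exotic.*

1. *If no irregular prime is symmetric, then $\mathcal T$ is a normal domain.*
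2. *Suppose that $\rho|_{G_{\tilde F}}$ is exotic and that, for $\mathfrak p\in I$, no two distinct elements of $\Sigma_{\mathfrak p}$ are related. Then $\mathcal T$ is free over $\Lambda$ of rank*
$$\Delta=\prod_{\mathfrak p\in I}(2d_{\mathfrak p}+2).$$
*The overconvergent generalised eigenspace of $f$ has dimension $\Delta$. The parallel weight curve has exactly $\Delta$ branches at $x$, each étale over the parallel weight line.*

For example, if $p$ splits completely in $F$, every icosahedral form lies on $4^r$ branches of parallel weight. All of them are contained in a single nearly ordinary family.

**Remark.** Both theorems are conditional on (S), the weak $p$-adic Schanuel conjecture. A proof of (S) has been announced by OpenAI, as reported in [An, §3]. I have not verified it, and I keep (S) as a hypothesis. The exceptional forms and the forms violating (Irr) remain open here; see Remark 6.1.

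For $F=\mathbb Q$, Bellaïche and Dimitrov [BD] proved smoothness at regular points. For general $F$, regular points were studied by Betina [Be], Deo [De] and Betina–Deo–Fité [BDF], mostly under the conjectures of Leopoldt or Schanuel. Our interest is in $r\geq1$.

At irregular points over $\mathbb Q$, Darmon, Lauder and Rotger [DLR] predicted a generalised eigenspace of dimension four. Betina–Dimitrov [BeD] and Betina–Maksoud–Pozzi [BMP] found four branches under non-vanishing hypotheses. Theorem 1.2 extends that count in parallel weight, whereas the uniqueness in Theorem 1.1 is special to $F\ne\mathbb Q$. Betina and Hsieh [BH] study related congruences with CM families over totally real fields.

Here is the idea of the proof. Each irregular prime imposes determinantal equations on $\mathcal T$, of the kind found by Snowden [Sn] (§3). Class field theory, used as in [BD], then places the tangent cone inside a linear section $C(A,B)$ of a product of determinantal varieties (§4). Here $A$ and $B$ are the regulators of units and $p$-units. As in [CM], hypothesis (S) makes them generic, but only within a group algebra, so Bertini's theorem does not apply directly.

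In §5 we specialise $A$ and $B$ until the problem becomes a product over the primes above $p$. The special fibre has many components. We show that enough of their crossings are smoothed in the generic fibre to join all the non-CM components into one. In §6 we identify $C(A,B)\times\mathbb A^1$ with the tangent cone.

## 2. Hecke–Hilbert varieties

We take $\mathcal E$ as constructed in [AIP], using the Hecke operators away from $\mathfrak np$ and all the $U_{\mathfrak p}$. Its nearly ordinary locus is the generic fibre of Hida's nearly ordinary Hecke algebra. The following facts are standard; see [Hi], [Wi] and [Be, §§2, 6].

**(F1)** The ring $\mathcal T$ is reduced and equidimensional of dimension $n+1$. It is finite and torsion-free over $\Lambda$, which is a power series ring in $n+1$ variables.

**(F2)** There are a continuous deformation $\rho_{\mathcal T}:G_F\to\mathrm{GL}_2(\mathcal T)$ of $\rho$ and characters $\delta_{\mathfrak p}:G_{\mathfrak p}\to\mathcal T^\times$ lifting $\psi''_{\mathfrak p}$. Over the fraction field of each branch, $\delta_{\mathfrak p}$ is a quotient of $\rho_{\mathcal T}|_{G_{\mathfrak p}}$.

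**(F3)** The traces of $\rho_{\mathcal T}$ and the values of the $\delta_{\mathfrak p}$ generate $\mathcal T$ topologically. The determinant and the restrictions of the $\delta_{\mathfrak p}$ to inertia generate $\Lambda$. The ring $\mathcal T^{\rm ord}$ of the parallel weight curve is cut out by the $n$ coordinates of $\Lambda$ which express that all the $\delta_{\mathfrak p}$ are unramified.

**(F4)** There is a faithful $\mathcal T$-module $\mathcal M$, finite and free over $\Lambda$, such that $\mathcal M/\mathfrak m_\Lambda\mathcal M$ is the generalised eigenspace of $f$. The part of this space killed by $\mathfrak m$ is the line $kf$.

The first assertion of (F4) is the projectivity of the modules of cuspidal families and their compatibility with specialisation [AIP]. The second follows from the $q$-expansion principle. Indeed, the operators $U_{\mathfrak l}$ for $\mathfrak l\mid\mathfrak n$ act through $\mathcal T$, by the trace of Frobenius on inertia invariants, as in [BD, §7]. We need (F4) only when $r\gamma>0$ and for the dimension of the generalised eigenspace.

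### Families of theta series

Let $\rho=\operatorname{Ind}_M^F\psi$, where $M$ is one of the $\gamma$ CM extensions. Let $\Psi$ be the universal deformation of $\psi$ over $k$. For each $\mathfrak p$ choose a prime $v\mid\mathfrak p$ of $M$ with $\psi|_{G_v}=\psi''_{\mathfrak p}$. There are $2^r$ such choices.

Each choice is a $p$-adic CM type. The associated family of theta series [HT] gives a branch on which $\rho_{\mathcal T}=\operatorname{Ind}\Psi$ and $\delta_{\mathfrak p}=\Psi|_{G_v}$. These are the branches with complex multiplication.

## 3. Galois deformations

Put $\mathfrak g=\operatorname{ad}^0\rho$. For regular $\mathfrak p$, let $\mathfrak b_{\mathfrak p}\subset\mathfrak g$ be the Borel subalgebra preserving the line $\psi'_{\mathfrak p}$. A tangent vector $\mathcal T\to k[\epsilon]$ specialises $\rho_{\mathcal T}$ and $\delta_{\mathfrak p}$ to
$$(1+\epsilon(z+\lambda))\rho,\qquad(1+\epsilon(\eta_{\mathfrak p}+\lambda))\psi''_{\mathfrak p},$$
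where $z$ is a cocycle in $\mathfrak g$, $\lambda\in\operatorname{Hom}(G_F,k)$ and $\eta_{\mathfrak p}\in\operatorname{Hom}(G_{\mathfrak p},k)$.

**Proposition 3.1.**

1. *If $\mathfrak p$ is regular, then $z$ maps $G_{\mathfrak p}\cap\ker\operatorname{ad}\rho$ into $\mathfrak b_{\mathfrak p}$. On this subgroup $\eta_{\mathfrak p}$ is the eigenvalue of $z$ on the quotient line.*
2. *If $\mathfrak p\in I$ and $g,g'\in G_{\mathfrak p}$, the $2\times2$ minors of $\bigl(z(g)-\eta_{\mathfrak p}(g)\mid z(g')-\eta_{\mathfrak p}(g')\bigr)$ are quadratic forms on the tangent space which vanish in $\mathfrak m^2/\mathfrak m^3$.*
3. *A tangent vector is determined by $[z]$, $\lambda$ and $(\eta_{\mathfrak p})_{\mathfrak p\in I}$.*

*Proof.* Put $X_g=\delta_{\mathfrak p}(g)^{-1}\rho_{\mathcal T}(g)-1$ for $g\in G_{\mathfrak p}$. On each branch the images of the $X_g$ lie in a common line. Since $\mathcal T$ is reduced, all $2\times2$ minors of $(X_g\mid X_{g'})$ vanish in $\mathcal T$. If $\mathfrak p$ is irregular, the entries lie in $\mathfrak m$, and taking initial forms gives (2).

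If $\mathfrak p$ is regular, some $X_g$ has a unit entry. The column containing it spans a direct summand of $\mathcal T^2$ which contains the image of every $X_{g'}$. This summand is stable, with quotient $\delta_{\mathfrak p}$. Coboundaries vanish on $\ker\operatorname{ad}\rho$, so (1) follows. Finally, (3) follows from (1) and (F3). ∎

## 4. Application of class field theory

### 4.1. Units and $p$-units

Choose a finite Galois extension $H/\mathbb Q$ containing the field cut out by $\operatorname{ad}\rho$. Put $G=\operatorname{Gal}(H/\mathbb Q)$, $\Gamma=\operatorname{Gal}(H/F)$ and $N=\operatorname{Gal}(H/\tilde F)$. Let $c\in N$ be complex conjugation. Let $w$ be the distinguished $p$-adic place of $H$, let $D$ be its decomposition group, and put $s_D=\sum_{g\in D}g$.

The set $\Sigma=G/\Gamma$ of embeddings of $F$ has the $\Sigma_{\mathfrak p}$ as its $D$-orbits. Put
$$W=\operatorname{Ind}_\Gamma^G\mathfrak g=\bigoplus_{\sigma\in\Sigma}\mathfrak g_\sigma,$$
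with the $G$-invariant form $\langle m,m'\rangle=\sum_\sigma\operatorname{tr}(m_\sigma m'_\sigma)$. Since $\rho$ is totally odd, $c$ fixes exactly one line $kh_\sigma$ in each $\mathfrak g_\sigma$, and $h_\sigma$ is not isotropic. Thus $\dim W^c=n$.

For $\mathfrak p\in I$, the group $D$ identifies the $\mathfrak g_\sigma$ with $\sigma\in\Sigma_{\mathfrak p}$ with a single copy $\mathfrak g_{\mathfrak p}$ of $\mathfrak{sl}_2$. A vector $m'\in W^D$ therefore has a component $m'_{\mathfrak p}\in\mathfrak g_{\mathfrak p}$. For regular $\mathfrak p$, the algebra $\mathfrak b_{\mathfrak p}$ gives a $D$-stable family of Borel subalgebras $\mathfrak b_\sigma\subset\mathfrak g_\sigma$. We call these $\sigma$ regular.

All these objects are defined over $\overline{\mathbb Q}$. So is the linear space
$$\mathcal P=\text{image of }(1+c)k[G]\times s_Dk[G]\text{ in }\operatorname{End}(W)^2.$$
A *generic* pair $(A,B)$ means a geometric generic point of $\mathcal P$ over $\overline{\mathbb Q}$.

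By Shapiro's lemma, $\mathrm H^1(F,\mathfrak g)=\operatorname{Hom}_G(G_H,W)$. The local component at $w$ of such a class is a $D$-equivariant homomorphism $H_w^\times\to W$. It has a unique expression
$$u\longmapsto\sum_{g\in D}\log_p(gu)\,g^{-1}m+\operatorname{ord}_w(u)\,m',\qquad m\in W,\ m'\in W^D.\tag{4.1}$$

**Proposition 4.1.** *There is a pair $(A,B)\in\mathcal P(k)$ such that (4.1) identifies $\mathrm H^1(F,\mathfrak g)$ with $\{(m,m'):Am=0,\ m'=Bm\}$. Under (S) this pair is generic.*

*Proof.* By class field theory, (4.1) comes from a global class if and only if its $G$-equivariant extension to $(H\otimes\mathbb Q_p)^\times$ kills $\mathcal O_H[1/p]^\times$. That class is then unique.

Choose a unit $\varepsilon$ fixed by $c$ whose conjugates span $\mathcal O_H^\times\otimes\mathbb Q$. Choose $\varpi\in H^D$ generating $w^h$ for some $h>0$. The conjugates of $\varepsilon$ and $\varpi$ span $\mathcal O_H[1/p]^\times\otimes\mathbb Q$. Evaluating at these two elements gives the stated conditions, with
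$$A=\sum_{g\in G}\log_p(g\varepsilon)g^{-1},\qquad B=-\frac1h\sum_{g\in G}\log_p(g\varpi)g^{-1}.$$

The kernel of $\log_p$ on $\mathcal O_H[1/p]^\times\otimes\mathbb Q$ is spanned by $p$. Consider the numbers $\log_p(g\varepsilon)$ for $g\in G/\langle c\rangle$, and $\log_p(g\varpi)$ for $g\in G/D$. By Dirichlet's theorem, their only rational linear relations say that each family has sum zero. Under (S), the coefficients of $A$ and $B$ are therefore generic subject to these two relations. Since $W^G=0$, the element $\sum_{g\in G}g$ acts as zero on $W$. Hence the two relations impose no condition on the operators. ∎

From now on we assume (S) in all statements about $\mathcal T$. It implies Leopoldt's conjecture: the same argument applies to $\operatorname{Ind}_\Gamma^Gk$ modulo constants, where $c$ acts trivially and the generic $A$ is invertible. So $\lambda$ is a multiple of the logarithm of the cyclotomic character, and we regard it as a single coordinate.

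### 4.2. A cone containing the tangent cone

For $\mathfrak p\in I$, let $Z_{\mathfrak p}$ be the variety of $(d_{\mathfrak p}+1)$-tuples of $2\times2$ matrices whose images lie in a common line. This is the variety of $2\times(2d_{\mathfrak p}+2)$ matrices of rank at most one. It is Cohen–Macaulay, its ideal is generated by the $2\times2$ minors, and its Hilbert series is $(1+(2d_{\mathfrak p}+1)t)/(1-t)^{2d_{\mathfrak p}+3}$.

Separating trace-zero and scalar parts, write its points as
$$X_{\mathfrak p}=\bigl((m_\sigma-\eta_\sigma)_{\sigma\in\Sigma_{\mathfrak p}},\ m'_{\mathfrak p}-\eta'_{\mathfrak p}\bigr).$$
The variety $Z=\prod_{\mathfrak p\in I}Z_{\mathfrak p}\times\prod_{\sigma\text{ regular}}\mathfrak b_\sigma$ has dimension $2n+3r$. For $(A,B)\in\mathcal P$, define the subscheme $C(A,B)\subset Z$ by the $n+3r$ linear equations
$$Am=0,\qquad m'_{\mathfrak p}=(Bm)_{\mathfrak p}\quad(\mathfrak p\in I).\tag{4.2}$$

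For $\mathfrak p\in I$, formula (4.1) expresses $z|_{G_{\mathfrak p}}$ in a basis of $\operatorname{Hom}(G_{\mathfrak p},k)$, with coefficients $m_\sigma$ and $m'_{\mathfrak p}$. Let $\eta_\sigma$ and $\eta'_{\mathfrak p}$ be the coefficients of $\eta_{\mathfrak p}$ in the same basis. Propositions 3.1 and 4.1 give the following.

**Corollary 4.2.** *For the generic pair of Proposition 4.1, there is a graded surjection $k[C(A,B)][\lambda]\to\operatorname{gr}_{\mathfrak m}\mathcal T$.*

## 5. Computation of the cone

This section does not use (S). We assume (Irr), which says that $N$ acts on $\mathfrak g_\sigma$ through a non-cyclic subgroup of $\mathrm{PGL}_2$. The constituents of $\mathfrak g_\sigma$ under $N$ are then pairwise non-isomorphic, mutually orthogonal and non-degenerate. Their dimensions are $(3)$, $(2,1)$ or $(1,1,1)$.

The $\Gamma$-stable lines $\mathfrak t\subset\mathfrak g$ correspond to the quadratic extensions from which $\rho$ is induced. Each gives a submodule $W_{\mathfrak t}=\bigoplus\mathfrak t_\sigma$. Suppose that $\mathfrak t$ corresponds to one of the $\gamma$ CM extensions. Then $c=-1$ on $W_{\mathfrak t}$, and $\mathfrak t_\sigma\subset\mathfrak b_\sigma$ for regular $\sigma$.

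At each irregular prime choose one of the two Borel subalgebras containing $\mathfrak t$. Let $m$ range over $W_{\mathfrak t}$, and take the $\eta$'s to be the eigenvalues on the corresponding quotient lines. This gives an $n$-dimensional linear subspace of $C(A,B)$. We call the $2^r\gamma$ subspaces so obtained the *CM spaces*.

**Theorem 5.1.** *Suppose that $f$ is not exceptional. For generic $(A,B)$, the scheme $C=C(A,B)$ is reduced of dimension $n$, and (4.2) is a regular sequence on $Z$. Its irreducible components are the CM spaces and at most one other.*

The proof occupies §§5.1–5.3.

### 5.1. A special fibre

For a line $\xi\in\mathbb P^1$, let $\mathfrak b(\xi)\subset\mathfrak{sl}_2$ be its stabiliser. Let $\nu(\xi)$ be a generator of the nilradical, quadratic in the coordinates of $\xi$. Thus $\mathfrak b(\xi)=\nu(\xi)^\perp$.

Over $(\mathbb P^1)^I$ consider the bundle $E=\bigoplus_\sigma\mathfrak b_\sigma$ of rank $2n$, where $\mathfrak b_\sigma=\mathfrak b(\xi_{\mathfrak p})$ for $\sigma\in\Sigma_{\mathfrak p}$ and $\mathfrak p\in I$. Define $\mathcal Y\subset\mathcal P\times\mathbb P(E)$ by the $n+r$ equations
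$$Am=0,\qquad\langle\nu(\xi_{\mathfrak p}),(Bm)_{\mathfrak p}\rangle=0\quad(\mathfrak p\in I).\tag{5.1}$$
Every component of a fibre $Y$ of $\mathcal Y\to\mathcal P$ has dimension at least $n-1$.

Taking the $\eta$'s to be the eigenvalues on $k^2/\xi_{\mathfrak p}$ defines a surjection $\pi:Y\to\mathbb P(C)$. It is induced by the resolutions of the $Z_{\mathfrak p}$ that record the common line. Hence $\pi$ is an isomorphism over the locus where all the $X_{\mathfrak p}$ are non-zero. Its other fibres have positive dimension.

Now take $A=1+c$ and $B=s_Db$ with $b\in\overline{\mathbb Q}[N]$. The equation $Am=0$ says that $m_\sigma\perp h_\sigma$ for all $\sigma$. Equivalently,
$$m_\sigma=s_\sigma\mu_\sigma,\qquad\mu_\sigma=[h_\sigma,\nu],$$
where $s_\sigma$ is a scalar and $\nu$ generates the nilradical of $\mathfrak b_\sigma$. The remaining equations separate, one for each $\mathfrak p\in I$:
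$$\sum_{\sigma\in\Sigma_{\mathfrak p}}s_\sigma q_\sigma(\xi_{\mathfrak p})=0,\qquad q_\sigma(\xi)=\langle\nu(\xi),b[h_\sigma,\nu(\xi)]\rangle.\tag{5.2}$$

**Lemma 5.2.** *For general $b$, each quartic $q_\sigma$ has four simple roots, and $h_\sigma\notin\mathfrak b(\xi)$ for each root $\xi$.*

*Proof.* The conditions are open, so we may treat one $\sigma$ at a time. Choose an orthonormal basis of $\mathfrak g_\sigma$ adapted to its $N$-constituents, with first vector proportional to $h_\sigma$. The image of $\overline{\mathbb Q}[N]$ contains every diagonal matrix $(b_1,b_2,b_3)$. For such a matrix, $q_\sigma$ is a non-zero constant times $(b_3-b_2)\nu_2\nu_3$. If $b_2\ne b_3$, this has four distinct zeros on the conic $\nu_1^2+\nu_2^2+\nu_3^2=0$, and $\nu_1\ne0$ at each of them. ∎

Fix such a $b$, and let $Y_0$ be the corresponding fibre. A *root at $\mathfrak p$* will mean a common root of the $q_\sigma$ for $\sigma\in\Sigma_{\mathfrak p}$.

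The hypersurface (5.2) is reduced. Its components are smooth: there is one fibre $\xi_{\mathfrak p}=\xi$ for each root $\xi$, and one subbundle of rank $d_{\mathfrak p}-1$ over $\mathbb P^1$. Over a root, and over a general point of $\mathbb P^1$, this subbundle is a hyperplane
$$\sum_{\sigma\in\Sigma_{\mathfrak p}}a_\sigma s_\sigma=0\quad\text{with every }a_\sigma\ne0.\tag{5.3}$$

A *label* is a choice of one of these components for each $\mathfrak p\in I$. In a label, a prime is *free* if the subbundle is chosen. It is *fixed* if it carries a root or is regular. Let $o$ be the label without roots. Then $Y_0$ is reduced of pure dimension $n-1$, and its components correspond to the labels, except that $o$ gives the empty set when $n=r$.

Shrink $\mathcal P$ around the special pair. The map $\mathcal Y\to\mathcal P$ becomes a flat projective family of reduced local complete intersections of dimension $n-1$. For generic $(A,B)$ it follows that $\dim C\le n$. So (4.2) is a regular sequence, and $C$ is Cohen–Macaulay of pure dimension $n$.

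For dimension reasons, $\pi$ has finite fibre over the generic point of each component of $\mathbb P(C)$. It is therefore an isomorphism there. Hence $C$ is reduced, and its components inject into those of $Y$. It remains to count the latter.

### 5.2. Crossings that are smoothed

Choose an arc $\operatorname{Spec}\mathcal O\to\mathcal P$, with $\mathcal O=\overline{\mathbb Q}[[t]]$, sending the closed point to the special pair and the generic point to the generic point. After a finite extension of $\mathcal O$, the components of the generic fibre of $\mathcal Y_{\mathcal O}$ are geometrically irreducible.

Every component of $\mathcal Y_{\mathcal O}$ contains a component of $Y_0$. Since $Y_0$ is reduced, $\mathcal Y_{\mathcal O}$ is regular at the generic points of $Y_0$. So each component of $Y_0$ lies in exactly one component of $\mathcal Y_{\mathcal O}$. Call two labels *linked* if they lie in the same one.

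**Lemma 5.3.** *If the total space $\mathcal Y$ is smooth at $y\in Y_0$, then all components of $Y_0$ through $y$ are linked.*

*Proof.* Suppose not. The local ring of $\mathcal Y_{\mathcal O}$ at $y$ is Cohen–Macaulay, hence connected in codimension one [Ha]. So some point $y'$ of codimension one, specialising to $y$, lies on two components. It cannot be a generic point of $Y_0$, so it is a singular point of the generic fibre. But its image in $\mathcal Y$ lies in the smooth locus, and in characteristic zero that locus has smooth generic fibre over $\mathcal P$. This is a contradiction. ∎

Let $\mathfrak t$ be a $\Gamma$-stable line. Say that a fixed prime $\mathfrak p$, or its root, has *colour* $\mathfrak t$ if $\mu_\sigma\in\mathfrak t_\sigma$ for all $\sigma\in\Sigma_{\mathfrak p}$. A fixed prime has at most one colour.

A root $\xi$ has colour $\mathfrak t$ if and only if $\mathfrak t\subset\mathfrak b(\xi)$. Indeed, this inclusion and Lemma 5.2 give $\mathfrak t_\sigma\ne kh_\sigma$. As $\mathfrak t_\sigma$ is stable under $c$, it then lies in $h_\sigma^\perp\cap\mathfrak b(\xi)=k\mu_\sigma$. The converse is clear. In particular, at most two roots at a given prime have a given colour.

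**Lemma 5.4.** *Let a label have the root $\xi$ at $\mathfrak p$. It is linked to the label obtained by making $\mathfrak p$ free in each of the following cases.*

* **(L1)** *Some other fixed prime does not share a colour with $\xi$.*
* **(L2)** *There is a free prime $\mathfrak q$ with $d_{\mathfrak q}\ge2$, and either $d_{\mathfrak p}=1$ or $\mathfrak q$ is not symmetric.*
* **(L3)** *We have $d_{\mathfrak p}\ge2$, the prime $\mathfrak p$ is not symmetric, and $\xi$ has no colour.*

*Proof.* Consider a general point of the intersection of the two components. Along the fibre, the equations (5.1) other than the one at $\mathfrak p$ have independent differentials. The differential of the equation at $\mathfrak p$ is a combination of those of $Am=0$.

Thus $\mathcal Y$ is smooth at this point if the equation at $\mathfrak p$ has a non-zero derivative with respect to $B$. This means that $m$ is not orthogonal to $L=k[G]u$, where $u\in W^D$ has entry $\nu(\xi)$ on $\Sigma_{\mathfrak p}$ and zero elsewhere. The condition is open, so by Lemma 5.3 it suffices to find one such $m$ in the intersection. We will find one supported at a single prime.

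Let $L_\sigma$ be the projection of $L$ to $\mathfrak g_\sigma$. The spaces $L_\sigma^\perp$ are the translates of a $\Gamma$-stable subspace of $\mathfrak g$. They are non-degenerate, and they lie in $\mathfrak b(\xi)$ for $\sigma\in\Sigma_{\mathfrak p}$. The form has rank one on $\mathfrak b(\xi)$. Therefore either $L_\sigma=\mathfrak g_\sigma$ for all $\sigma$, or $\xi$ has a colour $\mathfrak t$ and $L_\sigma=\mathfrak t_\sigma^\perp$ for all $\sigma$.

In case (L1), one of the vectors $\mu_\sigma$ at the other fixed prime is then not orthogonal to $L$.

In case (L2) with $d_{\mathfrak p}=1$, the vector $u$ is supported at one embedding, so $L=\bigoplus L_\sigma$. For $\sigma\in\Sigma_{\mathfrak q}$, the vectors $\mu_\sigma$ span the plane $h_\sigma^\perp$ as $\xi_{\mathfrak q}$ varies. So $\mu_\sigma\notin L_\sigma^\perp$ for general $\xi_{\mathfrak q}$. Take a solution of (5.3) with $s_\sigma\ne0$.

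In the remaining cases choose unrelated embeddings $\sigma,\sigma'$, in $\Sigma_{\mathfrak q}$ for (L2) and in $\Sigma_{\mathfrak p}$ for (L3). By (5.3), the intersection contains a vector $m=s\mu_\sigma+s'\mu_{\sigma'}$ with $s\ne0$. Let $e\in k[N]$ be the central idempotent belonging to the constituents of $\mathfrak g_\sigma$ of greatest dimension. It kills $\mathfrak g_{\sigma'}$. So if $m\perp L$, then $\mu_\sigma\perp eL_\sigma$.

The space $eL_\sigma$ is either $\mathfrak g_\sigma$ or $\mathfrak t_\sigma^\perp$ for a $\Gamma$-stable line $\mathfrak t$. Indeed, $e$ is the identity on $\mathfrak g_\sigma$ unless the dimensions are $(2,1)$, and in that case the unique $N$-stable line is $\Gamma$-stable. Hence $m\perp L$ would force $\mu_\sigma\in\mathfrak t_\sigma$. In case (L2) this fails for general $\xi_{\mathfrak q}$. In case (L3) it would give $\xi$ a colour. ∎

### 5.3. Counting components

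Call a label *CM* if all primes are fixed and have the same colour $\mathfrak t$. Then $c=-1$ on $W_{\mathfrak t}$, so the corresponding extension $M$ is CM. Each decomposition group above $p$ preserves both $\mathfrak t$ and a Borel subalgebra containing it. It therefore acts trivially on $\mathfrak t$, so every $\mathfrak p$ splits in $M$.

Conversely, if $\mathfrak t_\sigma\subset h_\sigma^\perp\cap\mathfrak b(\xi)$, then $b\mu_\sigma\in\mathfrak t_\sigma$, and so $q_\sigma(\xi)=0$. Thus the CM labels correspond exactly to the CM spaces. The component $\{\xi\}\times\mathbb P(W_{\mathfrak t})$ of a CM label lies in every fibre of $\mathcal Y$.

Call the other non-empty labels *admissible*. The next proposition completes the proof of Theorem 5.1.

**Proposition 5.5.** *If $f$ is not exceptional, all admissible labels are linked.*

*Proof.* **Suppose first that no irregular prime has degree one.** It suffices to show that any root $\xi$ of an admissible label can be removed, since this links every admissible label to $o$.

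If $\rho$ is exotic and some prime is regular, (L1) applies, because there are no colours. Otherwise no prime is symmetric. If there is a free prime, use (L2). If $\xi$ has no colour, use (L3). In the remaining case all primes are fixed and $\xi$ has a colour. The label is not CM, so (L1) applies.

**Suppose now that some irregular prime $\mathfrak q$ has degree one.** Every such prime has four roots. Call a label *plain* if any two of its fixed primes share a colour. In a label that is not plain, (L1) removes any chosen root.

*Step 1. Every admissible label is linked to $o$, or to a plain label with a fixed prime and a free prime of degree one.*

If the label is not plain, remove the root at $\mathfrak q$, if there is one. Then continue removing roots until the label is plain or equal to $o$.

A plain admissible label has a free prime, since otherwise it would be CM. Here we use that there are at least two primes, as $n\geq2$. If no free prime has degree one, then $\mathfrak q$ carries a root, and (L2) removes it.

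*Step 2. Reduction to one root.* Take a plain label as in Step 1. At a free prime of degree one, choose a root that shares no colour with the fixed primes. This is possible because at most two of its four roots have a given colour. By (L1) we may add this root and then remove all the others.

If $n>r$, there is a regular prime or a free prime of degree at least two. We can then remove the last root, by (L1) or (L2) respectively, and reach $o$.

*Step 3. The case $n=r$.* It remains to link the labels with a single root. By (L1), two of them at different primes are linked if their roots share no colour.

Suppose that $n\ge3$. Two roots of the same colour at different primes are both linked to a suitable root at a third prime. So all labels with a single root are linked.

Suppose that $n=2$. If the projective image is not $(\mathbb Z/2)^2$, there is at most one colour. Each prime then has a root without colour, which suffices. If it is $(\mathbb Z/2)^2$, there are three colours, and the roots at $\sigma$ take the two colours other than $kh_\sigma$. The resulting bipartite graph is connected unless the two primes omit the same colour. In that case the omitted colour corresponds to a totally real extension, and $f$ is exceptional of type (b). ∎

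### 5.4. The exotic case

**Proposition 5.6.** *If $\rho$ is exotic and no irregular prime is symmetric, the generic cone $C$ is normal.*

*Proof.* By Theorem 5.1 and its proof, $Y$ and $C$ are irreducible. The singular locus of $Y_0$ is the union of the intersections considered in Lemma 5.4. Such an intersection is non-empty only if there is another fixed prime, or a free prime of degree at least two, or $d_{\mathfrak p}\ge2$. There are no colours, so (L1), (L2) or (L3) applies. The proof of that lemma then shows that $\mathcal Y$ is smooth at the general point of the intersection.

The singular locus of $\mathcal Y$ therefore meets $Y_0$ in codimension at least two. By semicontinuity and generic smoothness, the generic $Y$ is regular in codimension one.

The locus where $\pi$ is not an isomorphism has dimension at most $n-2$ in $Y$, and $\pi$ has positive-dimensional fibres on it. Its image thus has codimension at least two in $\mathbb P(C)$. The vertex of $C$ has codimension $n\ge2$. Serre's criterion now applies. ∎

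For regular $\sigma$, let $\eta_\sigma$ be the eigenvalue of $m_\sigma\in\mathfrak b_\sigma$ on the quotient line. We obtain a linear map $\eta=(\eta_\sigma):C\to\mathbb A^\Sigma$.

**Proposition 5.7.** *Under the hypotheses on $\rho$ in Theorem 1.2(2), and for generic $(A,B)$, the map $\eta$ is finite and flat of degree $\Delta$. Its fibre over $(1,\dots,1)$ is reduced.*

*Proof.* Consider the open subset of the original space $\mathcal P$ on which $\eta^{-1}(0)=\{0\}$. There, the equations (4.2) and the $\eta_\sigma$ form a system of parameters on $Z$. So the family of maps $\eta$ is finite and flat of degree $\deg Z=\Delta$, and reducedness of the fibre over $(1,\dots,1)$ is an open condition. It suffices to find one pair with both properties.

Take $((1+c)a,s_Db)$ with $a,b\in\overline{\mathbb Q}[N]$. Equations (5.2) hold, with $h_\sigma$ replaced by its image under the transpose of $a$. Put $e_\sigma=\langle h_\sigma,\nu\rangle$. A calculation in $\mathfrak{sl}_2$ gives $\eta_\sigma=s_\sigma e_\sigma$.

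By hypothesis, $\overline{\mathbb Q}[N]$ surjects onto $\prod_{\sigma\in\Sigma_{\mathfrak p}}\operatorname{End}(\mathfrak g_\sigma)$ for each $\mathfrak p\in I$, and onto each single $\operatorname{End}(\mathfrak g_\sigma)$. For general $a$, the following therefore hold:

* the new $h_\sigma$ are non-isotropic;
* $e_\sigma\neq0$ for regular $\sigma$;
* for $\mathfrak p\in I$, the quadratics $e_\sigma(\xi)$ with $\sigma\in\Sigma_{\mathfrak p}$ are pairwise coprime.

The coordinates of $[h_\sigma,\nu(\xi)]$ span a pencil of quadratics without base point. So, as $b$ varies, $(q_\sigma)_{\sigma\in\Sigma_{\mathfrak p}}$ ranges over all tuples of quartics. By partial fractions,
$$Q_{\mathfrak p}=\sum_{\sigma\in\Sigma_{\mathfrak p}}q_\sigma\prod_{\sigma'\in\Sigma_{\mathfrak p}\smallsetminus\{\sigma\}}e_{\sigma'}$$
ranges over all forms of degree $2d_{\mathfrak p}+2$. Choose $b$ so that each $Q_{\mathfrak p}$ is squarefree and prime to the $e_\sigma$ with $\sigma\in\Sigma_{\mathfrak p}$.

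Suppose that $\eta=0$. The coordinates $s_\sigma$ vanish for regular $\sigma$. At an irregular prime, at most one $s_\sigma$ is non-zero, and then $e_\sigma(\xi_{\mathfrak p})=0$. It follows that $q_\sigma(\xi_{\mathfrak p})\ne0$, which contradicts (5.2). So $\eta^{-1}(0)=\{0\}$.

Over $(1,\dots,1)$ the equations become $s_\sigma=1/e_\sigma$ and $Q_{\mathfrak p}(\xi_{\mathfrak p})=0$. They give $\Delta$ distinct points, so this fibre is reduced. ∎

## 6. Proofs of the theorems

Let $C$ be the cone attached to the pair of Proposition 4.1, and put $S=k[C][\lambda]$.

### 6.1. Proof of Theorem 1.1

By Corollary 4.2 and Theorem 5.1, $\operatorname{gr}_{\mathfrak m}\mathcal T$ is a quotient of the reduced ring $S$. Both rings have dimension $n+1$. If $\gamma=0$, then $C$ is irreducible. If $r=0$, then $C$ is a linear space. In either case $S$ is a domain, so the surjection is an isomorphism and $\mathcal T$ is a domain.

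Suppose now that $r\gamma>0$. The cycle of the tangent cone of $\mathcal T$ is the sum of the cycles of the tangent cones of its branches (cf. [Fu, §4.2]). As $S$ is reduced, different branches account for different components of $\operatorname{Spec}S$.

The tangent space of a theta family is
$$\mathrm H^1(M,k)=\mathrm H^1(F,\mathfrak t)\oplus\mathrm H^1(F,k),$$
and it maps isomorphically onto the product of the corresponding CM space with the $\lambda$-line. So there are $2^r\gamma$ distinct smooth CM branches. By Theorem 5.1 there is at most one other branch.

To see that the other branch exists, we first check that two CM spaces meet in codimension at least two. If their lines $\mathfrak t$ differ, they meet only at the origin, and $n\ge2$. If their Borel subalgebras differ at $\mathfrak p$, the eigenvalues there have opposite signs. On the intersection we then have
$$m_\sigma=0\quad(\sigma\in\Sigma_{\mathfrak p}),\qquad(Bm)_{\mathfrak p}=0.$$
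These are at least two independent conditions on $W_{\mathfrak t}$. This is clear if $d_{\mathfrak p}\geq2$. If $d_{\mathfrak p}=1$, it holds because $B$ is generic and $G$ is transitive on $\Sigma$. Hence any two CM branches meet in codimension at least two.

Suppose that all branches were CM. There are at least two of them. Let $e\in\mathcal T\otimes_\Lambda\operatorname{Frac}\Lambda$ be the idempotent of one. By the codimension bound, $e$ belongs to the localisation of $\mathcal T$ at every height one prime of $\Lambda$. It therefore preserves the free $\Lambda$-module $\mathcal M$.

Both summands of $\mathcal M=e\mathcal M\oplus(1-e)\mathcal M$ are non-zero, since $\mathcal M$ is faithful. Each contributes a non-zero vector killed by $\mathfrak m$ to $\mathcal M/\mathfrak m_\Lambda\mathcal M$. This contradicts (F4), and proves (1).

Every component of $\operatorname{Spec}S$ now occurs in the tangent cone. Since $S$ is reduced, we have in all cases
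$$S\xrightarrow{\ \sim\ }\operatorname{gr}_{\mathfrak m}\mathcal T.\tag{6.1}$$
The Hilbert series follows from that of $Z$, because (4.2) is a regular sequence. In particular, the embedding dimension of $\mathcal T$ is $n+1+\sum_{\mathfrak p\in I}(2d_{\mathfrak p}+1)$.

Finally, let $R\to\mathcal T$ be a minimal presentation by a power series ring. For each $\mathfrak p\in I$, choose $d_{\mathfrak p}+1$ elements of $G_{\mathfrak p}$ whose evaluation maps form a basis of the dual of $\operatorname{Hom}(G_{\mathfrak p},k)$. Lift the corresponding matrices $X_g$ of §3 to $R$ and place them side by side. Let $J$ be the ideal generated by the $2\times2$ minors of the $r$ resulting matrices. There are surjections
$$S\to\operatorname{gr}(R/J)\to\operatorname{gr}_{\mathfrak m}\mathcal T$$
with composite (6.1). Hence $R/J\simeq\mathcal T$. ∎

### 6.2. Proof of Theorem 1.2

An exotic $\rho$ satisfies (Irr), and under our hypotheses $f$ is not exceptional. So (6.1) holds. A Noetherian local ring whose graded ring is a normal domain is itself a normal domain [BrH, §4.5]. Thus (1) follows from Proposition 5.6.

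For (2), normalise $\lambda$ so that its coefficient at each $\sigma$ in (4.1) is $\lambda$. By (F3), the ring $\Lambda$ has coordinates with initial forms $\lambda$ and $\eta_\sigma+\lambda$, and the last $n$ of these cut out $\mathcal T^{\rm ord}$. By Proposition 5.7 these initial forms are a regular sequence on $S$, with quotient of length $\Delta$. So $\mathcal T$ is free of rank $\Delta$ over $\Lambda$.

Since $\mathcal M$ is faithful and $\mathcal T$ is reduced, $\mathcal M$ has rank at least $\Delta$. By (F4), the module $\mathcal M/\mathfrak m_\Lambda\mathcal M$ has one-dimensional socle. It therefore embeds in the $k$-dual of $\mathcal T/\mathfrak m_\Lambda\mathcal T$, and so has dimension exactly $\Delta$.

The same regular sequence gives
$$\operatorname{gr}\mathcal T^{\rm ord}=S/(\eta_\sigma+\lambda:\sigma\in\Sigma).$$
By Proposition 5.7, the projective spectrum of this ring consists of $\Delta$ reduced points, and $\lambda$ vanishes at none of them. Let $t$ be the coordinate of the parallel weight line, with initial form $\lambda$. The blow-up of $\mathcal T^{\rm ord}$ at its maximal ideal is then finite and flat over $k[[t]]$, with special fibre $k^\Delta$. By Hensel's lemma it is $k[[t]]^\Delta$. So there are exactly $\Delta$ branches, each isomorphic to the weight line. ∎

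**Remark 6.1.** Some exception of type (a) is necessary in Theorem 5.1. Let $F$ be real quadratic with character $\chi$, and let $p$ be inert. Let $\rho$ be the restriction of an icosahedral representation of $G_{\mathbb Q}$ that is scalar at $p$. Then $W=\mathfrak g\oplus(\mathfrak g\otimes\chi)$, and $B$ kills the second summand. The equation $Am=0$ leaves coordinates $s,s'$ on the two summands, and the last equation of (5.1) becomes $s\,q(\xi)=0$ for a generic quartic $q$. So $C$ has five components. Whether they belong to a single branch depends on terms of higher order, which this method does not control.
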